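\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\def\qed{\hfill$\Box$\medskip}

\title{The limits of the stepping-up method for $r_4(5,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $r_4(5,n)$ is the least number of vertices which forces a $4$-uniform hypergraph to contain a clique of size $5$ or an independent set of size $n$. The last open case of a conjecture of Erd\H{o}s and Hajnal from 1972 asserts that $r_4(5,n) \geq 2^{2^{cn}}$. The best known bound, $2^{2^{cn^{1/5}}}$, comes from a stepping-up construction based on a random coloring of pairs. We show that the exponent $1/5$ is the limit of this method. Whatever rule is used to define the edges, a construction based on a random coloring with a fixed number of colors has at most $2^{2^{O(n^{1/5})}}$ vertices, and one based on an arbitrary $2$-coloring has at most $2^{2^{n^{1/5+o(1)}}}$. For an arbitrary coloring with a fixed number of colors we prove the bound $2^{2^{n^{1/3+o(1)}}}$. In particular, no construction of this kind can prove the conjecture.
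\end{abstract}

\section{Introduction}

The {\it Ramsey number} $r_k(s,n)$ is the least integer such that every $k$-uniform hypergraph ($k$-graph) with that many vertices contains a clique $K_s^{(k)}$ or an independent set of size $n$. Define the tower function by $t_1(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. Erd\H{o}s and Rado \cite{ER52} proved that $r_k(s,n) \leq t_{k-1}(n^{O(1)})$ for fixed $s>k \geq 4$, and Erd\H{o}s and Hajnal \cite{EH72} conjectured that
\begin{equation}\label{conj}
r_k(s,n) \geq t_{k-1}(cn)
\end{equation}
for some $c=c(k,s)>0$.

Their stepping-up lemma (see \cite{GRS90}) gives (\ref{conj}) for $s \geq 2^{k-1}-k+3$. Conlon, Fox and Sudakov \cite{CFS13} extended the range to $s \geq \lceil 5k/2 \rceil-3$ by choosing a better rule from a large family of step-up colorings. Mubayi and Suk \cite{MS17}, and independently Conlon, Fox and Sudakov, reached $s \geq k+3$, and Du, Hu, Liu and Wang \cite{DHLW2} settled $s=k+2$. By a lemma of Mubayi and Suk \cite{MS18}, the remaining case $s=k+1$ would follow from
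\begin{equation}\label{last}
r_4(5,n) \geq 2^{2^{cn}}.
\end{equation}
The first doubly exponential bound here, $r_4(5,n) \geq 2^{2^{cn^{1/7}}}$, is due to Du, Hu, Liu and Wang \cite{DHLW1}. The exponent was then raised to $1/5$ by Fan, Li, Lin and Ning \cite{FLLN}, and independently by the authors of \cite{DHLW1}.

For $r_4(6,n)$, better choices of the stepping-up rule took the exponent from $1/5$ to $1/2$ and then to $1$ (see \cite{DHLW2}). One might expect the same to happen for $r_4(5,n)$. We prove that it cannot.

Order $\{0,1\}^N$ by reading its elements as binary integers. For $v \neq v'$, let $\delta(v,v') \in [N]$ be the most significant coordinate in which they differ. A {\it step-up} is a $4$-graph $H$ on $\{0,1\}^N$ in which the membership of $v_1<v_2<v_3<v_4$ depends only on the three numbers $\delta_i=\delta(v_i,v_{i+1})$. Let $\phi$ be a coloring of the pairs of $[N]$. We say that $H$ is {\it based on $\phi$} if, except possibly when $\delta_1<\delta_2>\delta_3$, membership depends only on the relative order of $\delta_1,\delta_2,\delta_3$ and the colors $\phi(\delta_i,\delta_j)$.

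The construction in \cite{FLLN} is a step-up based on a random $2$-coloring. It is $K_5^{(4)}$-free and its independence number is $O((\log N)^5)$. Our main result shows that this is optimal. Logarithms are to base $2$.

\begin{theorem}\label{five}
\begin{enumerate}
\item Fix a probability distribution on finitely many colors, and let $\phi$ color the pairs of $[N]$ independently according to it. There is $c>0$ such that, with probability tending to $1$, every $K_5^{(4)}$-free step-up based on $\phi$ has an independent set of size at least $c(\log N)^5$.
\item Let $\phi$ be any $2$-coloring of the pairs of $[N]$. If some $K_5^{(4)}$-free step-up based on $\phi$ has no independent set of size $n$, then $\log N=O(n^{1/5}\log^2 n)$.
\end{enumerate}
\end{theorem}

It is natural to try a structured coloring with more colors instead. This also falls well short of (\ref{last}).

\begin{theorem}\label{three}
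Fix $q$, let $n$ be sufficiently large and let $\phi$ be any $q$-coloring of the pairs of $[N]$. If some $K_5^{(4)}$-free step-up based on $\phi$ has no independent set of size $n$, then $\log N \leq n^{1/3}(\log n)^{2^q+2}$.
\end{theorem}

Finally, we consider step-ups with no restriction at all. The increasing triples $(\delta_1,\delta_2,\delta_3)$ of a $K_5^{(4)}$-free step-up form a $K_4^{(3)}$-free $3$-graph on $[N]$. So, if there is no independent set of size $n$, the upper bound for $r_3(4,n)$ of Conlon, Fox and Sudakov \cite{CFS10} gives $\log N=O(n^2\log n)$. We save almost a factor of $n$.

\begin{theorem}\label{one}
If a $K_5^{(4)}$-free step-up on $\{0,1\}^N$ has no independent set of size $n$, then $\log N=O(n\log^2 n)$.
\end{theorem}

These are theorems about step-ups. They give no new upper bound for $r_4(5,n)$ itself, and we have not been able to decide (\ref{last}). Nor do we rule out a proof of (\ref{last}) by a step-up which is not based on a coloring with a bounded number of colors. However, the results suggest that the conjecture may be false for $s=k+1$.

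In the next section, we describe step-ups in terms of trees and express $K_5^{(4)}$-freeness as a condition on colors. Section 3 contains the main step, which shows that this condition always leaves room for an independent tree made of five nested layers of long paths. In Section 4 we embed such trees and deduce Theorems \ref{five} and \ref{three}. The embedding uses the dichotomy between bi-dense and sparse sets which goes back to Erd\H{o}s and Hajnal \cite{EH89} and Graham, R\"odl and Ruci\'nski \cite{GRR00}. Theorem \ref{one} is proved in Section 5.

\section{Step-Ups and Trees}

By a {\it tree} we mean a rooted tree in which every non-leaf has a left child and a right child. The non-leaves are called {\it nodes} and the two {\it sides} are denoted $L$ and $R$. The {\it depth} is the largest number of nodes on a path from the root. A {\it labeling} gives each node a {\it level} in $[N]$ which is smaller than the levels of its ancestors. We often refer to a node by its level.

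Every nonempty subset of $\{0,1\}^N$ determines a labeled tree, obtained by repeatedly splitting at the most significant coordinate which is not constant. Conversely, every labeled tree arises in this way: assign to each leaf the vector whose ones are at the levels of the nodes where the path to that leaf turns right.

A set of four vertices has a tree with three nodes, and this labeled tree determines $(\delta_1,\delta_2,\delta_3)$. There are two possibilities. In a {\it chain} $(x,y,z)_{\tau\sigma}$, we have $x<y<z$, with $x$ on side $\tau$ of $y$ and $y$ on side $\sigma$ of $z$. In a {\it fork}, the root has one node on each side. Forks correspond to the case $\delta_1<\delta_2>\delta_3$. A labeled tree represents an independent set if none of the chains and forks formed by three of its nodes is an edge.

From now on, $H$ is a $K_5^{(4)}$-free step-up. We need two consequences of this assumption.

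\vspace{0.2cm}

(a) For $w<x<y<z$ and any sides $\pi,\tau,\sigma$, the four chains $(w,x,y)_{\pi\tau}$, $(w,x,z)_{\pi\sigma}$, $(w,y,z)_{\tau\sigma}$ and $(x,y,z)_{\tau\sigma}$ are not all edges.

(b) For $y<z$ and a side $\sigma$, let $F_z^{\sigma}(y)$ be the set of $x<z$ for which the fork with root $z$, with $x$ on side $\sigma$ and $y$ on the other side, is an edge. If $(w,x,z)_{\tau\sigma}$ is an edge, then $w$ and $x$ do not both lie in $F_z^{\sigma}(y)$.

\vspace{0.2cm}

Indeed, the chains in (a) account for all $4$-subsets of the $5$-set whose tree has the nodes $w,x,y,z$ on a single path, with sides $\pi,\tau,\sigma$. For (b), use the $5$-set whose tree has root $z$, with $w$ and $x$ on side $\sigma$ and $y$ on the other side.

Suppose now that $H$ is based on a coloring $\phi$ with colors in $[q]$, and let $C \subseteq [q]$. A {\it letter} is an element of $C \times \{L,R\}$, so it has a color and a side. If $x$ lies on side $\sigma$ of its ancestor $z$, the letter of the pair $xz$ is $(\phi(x,z),\sigma)$. Whether a chain $x<y<z$ is an edge depends only on the triple $(\gamma;\alpha,\alpha')$ formed by the letters of $xy$, $xz$ and $yz$. Here $\alpha$ and $\alpha'$ always have the same side. We call the triple {\it red} if such chains are edges and {\it blue} otherwise. Triples which never occur may be colored arbitrarily.

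We say that $C$ is {\it full} if, for each side, there is a red triple with all three letters on that side. We say that $C$ is {\it admissible} if it is full and there are no letters for which
\begin{equation}\label{K}
(\gamma;\beta,\beta'), \quad (\gamma;\alpha,\alpha'), \quad (\beta;\alpha,\alpha''), \quad (\beta';\alpha',\alpha'')
\end{equation}
are all red. By (a), the last condition holds if every coloring of the pairs of an ordered $4$-set with colors in $C$ occurs in $\phi$.

A {\it comb} is a tree whose nodes form a path which always turns to the same side. It has no forks, and all letters in its chains lie on that side. This gives one more observation.

\vspace{0.2cm}

(c) If $H$ has no independent set of size $n$ and some $n$ levels span only colors in $C$, then $C$ is full.

\section{Schemes}

In this section, $C$ is admissible. We write $\gamma \rightarrow \alpha$, and call this an {\it arc}, if $(\gamma;\alpha,\alpha)$ is red. A letter is {\it active} if some arc ends at it and {\it inert} otherwise. We call $C$ {\it degenerate} if there are a red triple $(\gamma;\alpha,\alpha')$ and a letter $\beta$ on the side opposite to $\alpha$ such that there are no arcs among $\alpha,\alpha',\beta$. We will see that degenerate color sets give very large independent sets.

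A {\it scheme} consists of letters $p_1,\ldots,p_5$ and, for each $1 \leq i<j \leq 5$ and each side $\sigma$, a letter $c_{ij}(\sigma)$ on side $\sigma$. We set $c_{jj}(\sigma)=p_j$ when $\sigma$ is the side of $p_j$, and leave it undefined for the other side. We require that

\vspace{0.2cm}

(i) for $i \leq l \leq j$, every triple $(c_{il}(\tau);c_{ij}(\sigma),c_{lj}(\sigma))$ which is defined is blue, and

(ii) for each $j$, there is a side $\sigma$ such that all the defined letters $c_{ij}(\sigma)$ with $i \leq j$ are active.

\vspace{0.2cm}

A scheme prescribes the letters between five types of nodes in a tree. Condition (i) will take care of the chains, and condition (ii) will take care of the forks.

\begin{lemma}\label{scheme}
Suppose $C$ is admissible and not degenerate. Then there are letters $0,2$ on one side and $1,3$ on the other such that the arcs among them are exactly $0 \rightarrow 1 \rightarrow 2 \rightarrow 3 \rightarrow 0$. Moreover, there is a scheme.
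\end{lemma}

\begin{proof}
Let $(g;h,k)$ and $(g';h',k')$ be red triples, one lying entirely on each side. We use four facts.

\vspace{0.2cm}

(F1) If $\gamma \rightarrow \beta$ and $\gamma \rightarrow \alpha$, then every triple $(\beta;\alpha,\alpha'')$ is blue. In particular, there are no loops and no transitive triangles.

(F2) The three letters of a red triple do not all point to the same letter.

(F3) Some letter is active. Any two letters on opposite sides, at least one of which is active, are joined by an arc.

(F4) Let $b$ be active and let $v$ be a letter on the other side with $v \not\rightarrow b$. Then no letter on the side of $v$ points to $v$.

\vspace{0.2cm}

Fact (F1) is (\ref{K}) with $\beta'=\beta$ and $\alpha'=\alpha$, and (F2) is (\ref{K}) with $\alpha=\alpha'=\alpha''$. Fact (F3) holds since $C$ is not degenerate. For (F4), suppose that $u \rightarrow v$ with $u$ on the side of $v$. By (F3), we have $b \rightarrow v$ and there is an arc between $u$ and $b$. Either direction of this arc gives a transitive triangle.

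We first find the cycle. Suppose all letters are active. By (F1), no letter points to both $g$ and $h$, or to both $g'$ and $h'$. In particular, $g \neq h$ and $g' \neq h'$. By (F3), each of the four pairs between $\{g,h\}$ and $\{g',h'\}$ carries an arc. So each pair carries exactly one arc and each of the four letters sends exactly one, which means that these arcs form a directed $4$-cycle.

Suppose instead that some letter is inert. By (F3), it points to every active letter on the other side. So, by (F1), one of the first two letters of the triple on that side is inert. Applying the same argument to this letter, we see that both triples have an inert letter in the first or second place. Now let $\alpha$ be any active letter. By (F2) and (F3), the triple on the other side contains a letter $a$ with $\alpha \rightarrow a$ and $a \not\rightarrow \alpha$. Repeating this step, we obtain a directed cycle of one-way arcs on the active letters of the two triples. Each triple has at most two active letters, so it has exactly two and the cycle has length four.

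In either case, name the letters of the cycle $0,1,2,3$ in order, with addition modulo $4$. We are free to rotate these names. By (F4), there are no further arcs among them. This proves the first assertion.

Say that a letter has {\it class} $i$ if it is on the same side as $i$ and has the same arcs to and from $i-1$ and $i+1$ as $i$ does. We use at most one such letter besides $0,1,2,3$. For these letters, (F4) and (F1) give two rules.

\vspace{0.2cm}

(R1) The triple $(\gamma;\alpha,\alpha)$ is red exactly when the class of $\alpha$ is one more than the class of $\gamma$.

(R2) The triple $(\gamma;\alpha,\alpha')$ is blue if $\gamma$ and $\alpha$ have the same class.

\vspace{0.2cm}

We next describe three situations in which there is a scheme. In each array, the diagonal gives $p_1,\ldots,p_5$, and the entry in row $i$ and column $j$ lists the two letters $c_{ij}$, the one on the side of $0$ first.

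{\bf Situation A:} There are letters $e,e'$ of class $0$, $r$ of class $1$, $f$ of class $2$ and $t$ of class $3$ such that $(e;r,t)$ and $(r;e',f)$ are blue. Take
\[
\left(\begin{array}{ccccc}
2&(2,1)&(e,r)&(e,r)&(e',r)\\
 &1&(e,r)&(e,r)&(e',r)\\
 & &e&(e,t)&(f,t)\\
 & & &t&(f,t)\\
 & & & &f
\end{array}\right).
\]

{\bf Situation B:} There are letters $s,s'$ of class $2$ such that $(1;s,s')$ and $(1;s,0)$ are blue. Take
\[
\left(\begin{array}{ccccc}
3&(s,3)&(s,1)&(s,1)&(s,1)\\
 &s&(s,1)&(s,1)&(s,1)\\
 & &s'&(s',1)&(0,1)\\
 & & &1&(0,1)\\
 & & & &0
\end{array}\right).
\]

{\bf Situation C:} There is an inert letter $\iota$ on the side of $1$ such that $(\iota;0,2)$ is blue. Take
\[
\left(\begin{array}{ccccc}
2&(2,1)&(0,1)&(0,\iota)&(0,\iota)\\
 &1&(0,1)&(0,\iota)&(0,\iota)\\
 & &0&(0,\iota)&(0,\iota)\\
 & & &2&(2,\iota)\\
 & & & &\iota
\end{array}\right).
\]

In each array, all letters on the side of $0$ are active, so (ii) holds. To check (i), take a letter $\gamma$ in position $(i,l)$ and compare rows $i$ and $l$ in each column $j \geq l$. Where the two rows show the same letter, this letter is $\iota$ or the triple is blue by (R1). Where they show different letters, the triples which arise are
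\[
\begin{array}{ll}
\mbox{in A:}&(e;r,t),\ (r;e',f),\ (r;r,t),\ (e;e',f),\ (e';e',f),\\
\mbox{in B:}&(1;s,s'),\ (1;s,0),\ (s;s,s'),\ (s;s,0),\\
\mbox{in C:}&(\iota;0,2),\ (0;0,2).
\end{array}
\]
Each of these is blue by assumption or by (R2).

It remains to show that one of the three situations occurs. Putting $(g;h,k)$ in the second and in the first place of (\ref{K}), we see that each of the lists
\begin{eqnarray}
&(g;\beta,\beta'), \quad (\beta;h,\zeta), \quad (\beta';k,\zeta),&\label{K1}\\
&(g;\alpha,\alpha'), \quad (h;\alpha,\zeta), \quad (k;\alpha',\zeta)&\label{K2}
\end{eqnarray}
always contains a blue triple.

{\bf Case 1:} All letters are active. By (F3) and symmetry, we may assume that $k' \rightarrow k$. Name the cycle so that $g=0$ and $h=2$. Then $\{g',h'\}=\{1,3\}$. By (F2), at most one of $1,3$ points to $k$, and by (F1), $k$ points to at most one of them. So (F3) implies that $k$ has class $0$ or class $2$.

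{\bf Case 1(a):} $k$ has class $2$. Apply (\ref{K1}) with $\beta=\beta'=1$. The choices $\zeta=2$ and $\zeta=k$ show that $(1;k,2)$ and $(1;2,k)$ are blue. The choice $\zeta=0$ shows that $(1;2,0)$ or $(1;k,0)$ is blue. We are in Situation B with $\{s,s'\}=\{2,k\}$.

{\bf Case 1(b):} $k$ has class $0$. By (\ref{K1}) with $(\beta,\beta',\zeta)=(1,1,2)$, the triple $(1;k,2)$ is blue. If $(0;1,3)$ or $(k;1,3)$ is blue, we are in Situation A. So suppose both are red. Then (\ref{K1}) with $(\beta,\beta',\zeta)=(1,3,k)$ shows that $(1;2,k)$ is blue, and (\ref{K2}) with $(\alpha,\alpha',\zeta)=(1,1,3)$ shows that $(2;1,3)$ is blue. After renaming each $i$ as $i-1$, this is again Situation A.

{\bf Case 2:} Some letter is inert. Each of the two triples then consists of two letters of the cycle and an inert letter, which is in the first or second place. We may assume that $(\iota;a,a')$ is red whenever $\iota$ is inert and $a,a'$ are letters of the cycle on the other side. For $a=a'$ this follows from (F3), and if it fails for $a \neq a'$, then we are in Situation C after a rotation.

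{\bf Case 2(a):} One of the triples begins with an inert letter, say $(g;h,k)=(\iota;0,2)$. By (\ref{K1}) with $(\beta,\beta',\zeta)=(1,1,2)$, the triple $(1;0,2)$ is blue. By (\ref{K2}) with $(\alpha,\alpha',\zeta)=(1,3,3)$, the triple $(0;1,3)$ is blue. We are in Situation A.

{\bf Case 2(b):} Both triples have the form $(a;\iota,a+2)$ with $\iota$ inert. Apply (\ref{K2}) to such a triple, with $(\alpha,\alpha',\zeta)$ equal to $(a+1,a+3,a+3)$ and then to $(a+1,a+1,a+3)$. This shows that $(a;a+1,a+3)$ and $(a+2;a+1,a+3)$ are blue. The two values of $a$ are adjacent on the cycle, so we may take them to be $0$ and $3$. Then $(0;1,3)$ and $(1;0,2)$ are blue, and we are in Situation A. This completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{five} and \ref{three}}

Throughout this section, $q$ is fixed, $n$ is sufficiently large in terms of $q$, and $H$ is a $K_5^{(4)}$-free step-up based on a $q$-coloring $\phi$ which has no independent set of size $n$. Set $u=(\log n)^{2^q+1}$.

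The {\it density} of a color in a set of levels is the fraction of its pairs which have that color. A set $W$ of levels is {\it $(C,\rho,\epsilon)$-dense} if, for every $c \in C$ and all disjoint $A,B \subseteq W$ of size at least $\rho|W|$, at least $\epsilon|A||B|$ pairs between $A$ and $B$ have color $c$. We use this in the following form.

\vspace{0.2cm}

(d) If $c \in C$ and $B \subseteq W$ has size at least $\rho|W|$, then fewer than $\rho|W|$ elements of $W \setminus B$ have fewer than $\epsilon|B|$ neighbors of color $c$ in $B$.

\vspace{0.2cm}

The next lemma is a multicolor form of the dichotomy from \cite{EH89,GRR00}.

\begin{lemma}\label{dich}
Let $C \subseteq [q]$ be nonempty, $0<\rho,\epsilon \leq 1/2$, $h=\lceil \log(1/\epsilon) \rceil$ and $\theta=(\rho/2)^{qh}$. Every set $X$ of levels with $\theta|X| \geq 2$ has a subset of size at least $\theta|X|$ which is $(C,\rho,\epsilon)$-dense or in which some color of $C$ has density at most $7\epsilon$.
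\end{lemma}

\begin{proof}
Suppose that no subset of size at least $\theta|X|$ is $(C,\rho,\epsilon)$-dense. Let $h_c$, for $c \in C$, be nonnegative integers with sum $m$. We prove by induction on $m$ that every $Y \subseteq X$ with $(\rho/2)^m|Y| \geq \theta|X|$ has a subset of size at least $(\rho/2)^m|Y|$ in which some $c \in C$ has density at most $2^{-h_c}+6\epsilon$. Taking all $h_c=h$ gives the lemma.

If some $h_c$ is zero, then $Y$ itself will do. Otherwise, there are $c \in C$ and disjoint $A,B \subseteq Y$ of size at least $\rho|Y|$ with fewer than $\epsilon|A||B|$ pairs of color $c$ between them. At least half of the elements of $A$ have at most $2\epsilon|B|$ neighbors of color $c$ in $B$. Apply the induction hypothesis to these elements, with $h_c$ lowered by one, to get a set $A'$. At least half of the elements of $B$ have at most $4\epsilon|A'|$ neighbors of color $c$ in $A'$. Apply the same hypothesis to them to get $B'$.

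We are done if either application returns a color other than $c$. Otherwise, choose random subsets of $A'$ and $B'$ of size $\min(|A'|,|B'|)$. In their union, at most half of the pairs lie within a part and at most two thirds lie between the parts. So the expected density of $c$ is at most $\frac12(2^{1-h_c}+6\epsilon)+\frac23 \cdot 4\epsilon \leq 2^{-h_c}+6\epsilon$.
\end{proof}

Call $W$ {\it $C$-rich} if $C$ is full, $|W| \geq n$ and $W$ is $(C,(\epsilon/n)^3,\epsilon)$-dense for some $\epsilon$ with $2^{-u} \leq \epsilon \leq 1/2$. If there is a $C$-rich set, then $C$ is admissible. Indeed, split $W$ into four intervals of size at least $|W|/5$ and use (d) to choose one level from each in turn. This realizes any given coloring of the pairs of an ordered $4$-set with colors in $C$.

\begin{lemma}\label{rich}
Every set $X$ of at least $2^{2u}$ levels has a subset of size at least $2^{-u}|X|$ which is $C$-rich for some $C$.
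\end{lemma}

\begin{proof}
Let $\epsilon_1=n^{-3}$. Given $\epsilon_j$, let $\rho_j=(\epsilon_j/n)^3$, let $\theta_j$ be the corresponding value of $\theta$ in Lemma \ref{dich} and let $\epsilon_{j+1}=\epsilon_j\theta_j^2/2$. Since $\log(1/\theta_j)=O(\log^2(1/\epsilon_j))$, we have $\theta_1 \cdots \theta_q \geq 2^{-u}$ and $\epsilon_q \geq 2^{-u}$.

Start with $X$ and $C=[q]$. When $|C|=j \geq 1$, apply Lemma \ref{dich} with $\rho_j$ and $\epsilon_j$ to the current set and pass to the subset it gives. If this subset is $(C,\rho_j,\epsilon_j)$-dense, stop. Otherwise, remove from $C$ a color of density at most $7\epsilon_j$ and continue. Let $W$ be the final set.

Passing to a subset of relative size at least $\theta_i$ multiplies densities by at most $2\theta_i^{-2}$. So every removed color has density at most $7\epsilon_1=7n^{-3}$ in $W$. Hence some $n$-subset of $W$ spans only colors in $C$. In particular, $C$ is nonempty, so the process stopped at a dense set, and $C$ is full by (c).
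\end{proof}

Different rich sets may have different color sets, so we need to find a single $C$ which keeps recurring. Every set of levels is {\it $(C,0)$-good}. A set is {\it $(C,t)$-good} if it contains a $C$-rich set $W$ all of whose subsets of size at least $2^{-2u}|W|$ are $(C,t-1)$-good. Note that a superset of a $(C,t)$-good set is $(C,t)$-good.

\begin{lemma}\label{good}
Let $t_C$, for $C \subseteq [q]$, be nonnegative integers with sum $m$. Every set $X$ of at least $2^{3u(m+1)}$ levels is $(C,t_C)$-good for some $C$.
\end{lemma}

\begin{proof}
We use induction on $m$, and we may assume that all $t_C$ are positive. Let $W$ be the $C$-rich set given by Lemma \ref{rich}. If $X$ is not $(C,t_C)$-good, then $W$ has a subset $Y$ of size at least $2^{-3u}|X|$ which is not $(C,t_C-1)$-good. By induction, with $t_C$ lowered by one, $Y$ is $(C',t_{C'})$-good for some $C' \neq C$. Hence so is $X$.
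\end{proof}

\begin{lemma}\label{embed}
Let $X$ be $(C,t)$-good and let $T$ be a tree of depth at most $t$ with at most $2n$ leaves. Suppose that each node $v$ is assigned a red triple $(\gamma_v;\alpha_v,\alpha'_v)$ and a letter $\beta_v$ on the side opposite to $\alpha_v$, all with colors in $C$. Then $T$ can be labeled with levels from $X$ so that no fork is an edge and the following holds for every node $v$. All pairs between $v$ and the nodes on one side of it have letter $\beta_v$, and all pairs between $v$ and the nodes on its other side have the same letter, which is $\alpha_v$ or $\alpha'_v$.
\end{lemma}

\begin{proof}
We use induction on $t$, there being nothing to prove if $T$ has no nodes. Let $v$ be the root and $\sigma$ the side of $\alpha_v$. Let $W \subseteq X$ be the $C$-rich set from the definition, with parameters $\epsilon$ and $\rho=(\epsilon/n)^3$. Split $W$ into intervals $W_1<W_2<W_3<W_4$ of size at least $|W|/5$. By (d), there are $z \in W_4$ and sets $S_i \subseteq W_i$ of size at least $\epsilon|W|/5$ such that $z$ is joined to $S_1$, $S_2$ and $S_3$ in the colors of $\alpha_v$, $\alpha'_v$ and $\beta_v$, respectively. Give $v$ the level $z$.

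Let $y \in S_3$. By (b), no pair between $F_z^{\sigma}(y) \cap S_1$ and $F_z^{\sigma}(y) \cap S_2$ has the color of $\gamma_v$. So one of these sets has size less than $\rho|W|$. Hence there are $i \in \{1,2\}$ and $S \subseteq S_3$ with $|S| \geq |S_3|/2$ such that $|F_z^{\sigma}(y) \cap S_i|<\rho|W|$ for all $y \in S$.

First label the subtree on the side of $\beta_v$ with levels from $S$. Then delete $F_z^{\sigma}(y)$ from $S_i$ for each of the at most $2n$ levels $y$ used, and label the other subtree with levels from what remains. Both sets used have size at least $\epsilon|W|/10 \geq 2^{-2u}|W|$, so the induction hypothesis applies to them. The deletion ensures that no fork with root $v$ is an edge.
\end{proof}

\begin{lemma}\label{nondeg}
If some set is $(C,t)$-good with $t \geq \log n$, then $C$ is admissible and not degenerate.
\end{lemma}

\begin{proof}
There is a $C$-rich set, so $C$ is admissible. Suppose that $(\gamma;\alpha,\alpha')$ and $\beta$ show it to be degenerate. Assign them to every node of the complete binary tree of depth $\lceil \log n \rceil$ and apply Lemma \ref{embed}. Every chain has a triple of the form $(a;b,b)$ with $a,b \in \{\alpha,\alpha',\beta\}$, and all such triples are blue. So we get an independent set of size at least $n$, a contradiction.
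\end{proof}

Given $\ell$ and sides $\sigma_1,\sigma_2,\ldots$, we define trees $T_j$ as follows. The tree $T_0$ is a single leaf. The tree $T_j$ is obtained from the comb with $\ell$ nodes which turns to side $\sigma_j$ by replacing each leaf with a copy of $T_{j-1}$. The $\ell$ new nodes have {\it type} $j$. So $T_j$ has $(\ell+1)^j$ leaves and depth $j\ell$. The descendants of a node of type $j$ have type at most $j$, and those of type $j$ lie on its side $\sigma_j$.

\vspace{0.2cm}
\noindent
{\bf Proof of Theorem \ref{three}:}
Let $\ell=\lceil n^{1/3} \rceil$ and suppose that $\log N>n^{1/3}(\log n)^{2^q+2}$. By Lemma \ref{good}, the set $[N]$ is $(C,3\ell)$-good for some $C$. By Lemmas \ref{nondeg} and \ref{scheme}, there are letters $0,1,2,3$ whose only arcs are $i \rightarrow i+1$.

Consider $T_3$, where $\sigma_1=\sigma_3$ is the side of $0$ and $\sigma_2$ is the side of $1$. It has between $n$ and $2n$ leaves. Assign the red triple $(1;2,2)$ to the nodes of types $1$ and $2$, the red triple $(3;0,0)$ to those of type $3$, and the letter $\beta_v=1$ to every node. Label the tree by Lemma \ref{embed}.

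Every chain $x<y<z$ now has a triple $(a;b,b)$ with $a,b \in \{0,1,2\}$, which is red only if $(a,b)$ is $(0,1)$ or $(1,2)$. If $a=0$, then $y$ and $z$ have type $3$, so $b=0$. If $a=1$, then $y$ has type at least $2$, since a node of type $1$ has only a leaf on the side of $1$. Then either $z$ has type $3$ and $b \in \{0,1\}$, or $y$ and $z$ both have type $2$ and $b=1$. So no chain or fork is an edge, a contradiction. \qed

To use all five types of a scheme, we need a single set which remains dense throughout the embedding.

\begin{lemma}\label{main}
Let $\ell=\lceil n^{1/5} \rceil$, $n^{-3} \leq \epsilon \leq 1/2$ and $\rho=(\epsilon/2)^{5\ell}/n^2$. Then no set $W$ of at least $1/\rho$ levels is $([q],\rho,\epsilon)$-dense.
\end{lemma}

\begin{proof}
Suppose that $W$ is such a set. By (c), $[q]$ is full. Since $2^{\ell}\rho \leq (\epsilon/n)^3$, every subset of $W$ of size at least $2^{-\ell}|W|$ is $[q]$-rich. As $2u\lceil \log n \rceil \leq \ell$, it follows that $W$ is $([q],\lceil \log n \rceil)$-good. So there is a scheme, by Lemmas \ref{nondeg} and \ref{scheme}.

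Consider $T_5$, where $\sigma_j$ is the side of $p_j$. It has between $n$ and $2n$ leaves. We will label it so that no fork is an edge and so that, whenever a node of type $i$ lies on side $\sigma$ of a node of type $j$, their pair has letter $c_{ij}(\sigma)$. By (i), no chain is then an edge either, which gives the required contradiction.

Let $D=5\ell$ and split $W$ into intervals $W_1<\cdots<W_D$ of size at least $|W|/(2D)$. Give the nodes of each comb of type $j$ the {\it heights} $(j-1)\ell+1,\ldots,j\ell$ from the bottom up, so that the height of a node determines its type. Put $m_h=(\epsilon/2)^{D-h}|W|/(2D)$ and note that $m_0 \geq 8n\rho|W|$. We prove the following claim by induction on $h$. If $v$ has height $h$ and $X_i \subseteq W_i$ has size at least $m_h$ for each $i \leq h$, then the subtree rooted at $v$ has a labeling as above in which nodes of height $i$ get levels in $X_i$. The case $h=D$ is what we need.

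For each side $\sigma$ of $v$ and each height $i$ occurring on that side, the scheme prescribes a single letter for the pairs between $v$ and the nodes in question. By (d), and since $2D\rho|W|<m_h$, there is $z \in X_h$ such that, for all these $\sigma$ and $i$, the set $X_i^{\sigma} \subseteq X_i$ of neighbors of $z$ in the prescribed color has size at least $\epsilon m_h=2m_{h-1}$. Give $v$ the level $z$.

By (ii), there is a side $\sigma$ on which all the prescribed letters are active. Label the subtree on the other side first, using the corresponding sets of neighbors. Let $y$ be a level used there. If $\alpha$ is the letter prescribed for $X_i^{\sigma}$ and $\gamma \rightarrow \alpha$, then, by (b), no pair in $F_z^{\sigma}(y) \cap X_i^{\sigma}$ has the color of $\gamma$. So this set has size less than $2\lceil \rho|W| \rceil \leq 4\rho|W|$. Deleting these sets for all such $y$ removes at most $8n\rho|W| \leq m_{h-1}$ elements from each $X_i^{\sigma}$. We can therefore label the subtree on side $\sigma$ using what remains, and no fork with root $v$ is an edge.
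\end{proof}

\noindent
{\bf Proof of Theorem \ref{five}, Part 1:}
We may assume that each of the $q$ colors has probability at least $2\epsilon$, where $\epsilon>0$ is fixed. By Chernoff's inequality, the probability that a given color appears fewer than $\epsilon ab$ times between two given disjoint sets of sizes $a,b \geq \sqrt{N}$ is at most $e^{-\epsilon ab/4} \leq e^{-\epsilon\sqrt{N}(a+b)/8}$. There are at most $N^{a+b}$ choices for the two sets. So, with probability tending to $1$, the set $[N]$ is $([q],N^{-1/2},\epsilon)$-dense.

Let $n=\lceil c(\log N)^5 \rceil$. If $c$ is sufficiently small, then the value of $\rho$ in Lemma \ref{main} is at least $N^{-1/2}$, and so $[N]$ is $([q],\rho,\epsilon)$-dense. By that lemma, every $K_5^{(4)}$-free step-up based on $\phi$ has an independent set of size $n$. \qed

\noindent
{\bf Proof of Theorem \ref{five}, Part 2:}
Let $\epsilon=n^{-3}$, and let $\rho$ and $\theta$ be as in Lemmas \ref{main} and \ref{dich}, with $q=2$. Then $\log(1/(\rho\theta))=O(n^{1/5}\log^2 n)$. Suppose that $N \geq 1/(\rho\theta)$. By these two lemmas, there is a set of at least $1/\rho \geq n$ levels in which one color has density at most $7n^{-3}$. Hence some $n$ levels span only the other color. The chains $(x,y,z)_{LL}$ on these levels are either all edges or all non-edges, and (a) rules out the first possibility. So the comb on these levels which turns left is an independent set of size $n+1$, a contradiction. \qed

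\section{Proof of Theorem \ref{one}}

Let $n$ be sufficiently large and let $H$ be any $K_5^{(4)}$-free step-up with no independent set of size $n$. For a level $z$ and sides $\tau,\sigma$, let $G_z^{\tau\sigma}$ be the graph of pairs $x<y$ below $z$ for which $(x,y,z)_{\tau\sigma}$ is an edge. If $w<x<y$ is a triangle in this graph, then $(w,x,y)_{\tau\tau}$ is not an edge, by (a). So a clique in $G_z^{\tau\sigma}$ gives an independent comb, and the clique number of $G_z^{\tau\sigma}$ is less than $n$.

Let $d=\lceil \log n \rceil$ and $\epsilon=n^{-5}$. The following lemma, with $t=d$, $m=0$ and $\mathcal{G}$ empty, shows that $N<\epsilon^{-((2n+1)d+1)}$, which proves the theorem.

\begin{lemma}
Let $0 \leq t \leq d$ and let $\mathcal{G}$ be a family of at most $2(d-t)$ graphs on a set $X$ of levels, whose clique numbers sum to at most $m$. If $|X| \geq \epsilon^{-(m+(2n+1)t+1)}$, then the complete binary tree of depth $t$ can be labeled with levels from $X$ so that no chain or fork is an edge of $H$ and no node is adjacent to one of its ancestors in a graph of $\mathcal{G}$.
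\end{lemma}

\begin{proof}
We use induction on $t$ and then on $m$, the case $t=0$ being trivial. If some graph in $\mathcal{G}$ has a vertex of degree at least $\epsilon|X|$, we pass to its neighborhood, which lowers $m$ by one. So we may assume that all degrees are less than $\epsilon|X|$.

Any $n$ levels contain an edge of the form $(x,y,z)_{LL}$, as otherwise they give an independent comb. So $X$ contains at least $\binom{|X|}{3}/\binom{n}{3} \geq (|X|/n)^3$ such edges. Hence there is $z \in X$ for which the subgraph $G$ of $G_z^{LL}$ induced on $X$ has at least $|X|^2/n^3$ edges. The set $Y$ of vertices of degree at least $|X|/n^3$ in $G$ has size at least $|X|/n^3$. Give the root the level $z$.

We choose sets $S_L$ and $S_R$ for the two subtrees as follows. If some $x_0 \in Y$ has $|F_z^R(x_0) \cap Y| \geq |Y|/(4n)$, let $S_R=F_z^R(x_0) \cap Y$ and let $S_L$ be the neighborhood of $x_0$ in $G$. By (b), $F_z^R(x)$ is then disjoint from $S_R$ for every $x \in S_L$. If there is no such $x_0$, let $S_L=S_R=Y$. In both cases, delete from $S_L$ and $S_R$ the at most $2d\epsilon|X|$ neighbors of $z$ in the graphs of $\mathcal{G}$.

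Label the left subtree with levels from $S_L$, adding $G_z^{LL}$ and $G_z^{RL}$ to $\mathcal{G}$. Then delete $F_z^R(x)$ from $S_R$ for each of the fewer than $n$ levels $x$ used. This removes nothing in the first case and at most $|Y|/4$ levels in the second. Label the right subtree with levels from what remains, adding $G_z^{LR}$ and $G_z^{RR}$ to $\mathcal{G}$. Each time, the available set has size at least $|X|/(8n^4) \geq \epsilon|X|$ and $m$ increases by at most $2n$, so the induction hypothesis applies. The added graphs take care of the chains with top $z$ and the deletion takes care of the forks with root $z$. This completes the proof.
\end{proof}

\end{document}
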